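\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\allowdisplaybreaks

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Area of lemniscates]
{Sharp area estimates for lemniscates \\ and Riesz equipotential surfaces in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Erd\H{o}s-Herzog-Piranian problem on the size of lemniscates in $\R^d$, and its
counterpart for Riesz potentials. For $d\ge 3$ we solve the problem completely: whatever the number
of points $x_j$, the surface $\prod_j|x-x_j|=1$ has area at most that of the unit sphere, with
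equality only when the points coincide. The same holds for equipotential surfaces of the kernel
$|x|^{-s}$ when $s\le d-3$. For every $s>d-3$, in contrast, the maximal area grows at least like a
positive power of the number of charges. For $s>d-2$ we find the exact order of this growth.
\end{abstract}

\maketitle

\section{Introduction}

The lemniscate of a monic polynomial of degree $N$ with zeros $x_1,\ldots,x_N$ is the set
\begin{equation} \label{lemn}
\Big\{x:\ \prod_{j=1}^N|x-x_j|=1\Big\}.
\end{equation}
In 1958 Erd\H{o}s, Herzog and Piranian \cite{EHP} asked how long this curve can be. They proposed
$z^N-1$, for which the length is $2N+O(1)$, as the extremal polynomial. Bounds linear in $N$ were
obtained by Borwein \cite{Bo} and by Eremenko and Hayman \cite{ErHa}, among others. Fryntov and
Nazarov \cite{FN} proved the bound $2N+o(N)$, and recently Tao \cite{Tao} confirmed the conjecture
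for all sufficiently large $N$.

Definition \eqref{lemn} makes sense in every $\R^d$, and lemniscates in space were studied already by
Erd\H{o}s and Hwang \cite{EH}. The extremal problem then concerns surface area. Since \eqref{lemn} is
an algebraic hypersurface of degree $2N$, the planar argument based on Crofton's formula and Cartan's
lemma bounds its area by $O(N)$. We have found no treatment of this problem for $d\ge3$ in the
literature, and we know of no better bound.

In this paper we solve the problem for all $d\ge3$ and all $N$. The answer is quite unlike the planar
one: the area never exceeds that of the unit sphere (Theorem \ref{thm:main}). To see where the
difference comes from, we replace the logarithmic kernel by the Riesz kernel $|x|^{-s}$. The sphere
turns out to be extremal for every $N$ precisely when $s\le d-3$. As a consequence, we characterize the
Riesz potentials for which the weak type Hardy-Littlewood-Sobolev inequality remains true with
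perimeter in place of volume (Corollary \ref{cor:HLS}). For $s>d-2$ we determine the order of growth
of the maximal area (Theorem \ref{thm:order}). In the intermediate range $d-3<s\le d-2$ we prove
power growth (Theorem \ref{thm:gap}).

Several ingredients have predecessors. Fryntov and Nazarov \cite{FN} expressed the length of a
lemniscate through Stokes' formula. Our key differential inequality is an analogue, for the
$1$-Laplacian, of the superposition principle for the $p$-Laplacian due to Crandall and Zhang
\cite{CZ} and to Lindqvist and Manfredi \cite{LM}. It says that the level surfaces move at least as fast
as in the inverse mean curvature flow, along which area grows exponentially; see Huisken and Ilmanen
\cite{HI}. Our Newtonian example perturbs the discrete Faraday cage of Korevaar and Meyers \cite{KM}.
The example for $d-3<s<d-2$ is close in spirit to the fractal minimum sets of strictly subharmonic
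functions found by Dinew and Dinew \cite{DD}. We also note that $d-3$ occurs as a threshold in a
different problem, that of Riesz equilibrium in radial fields \cite{CMSVW}.

The following questions are not settled here:
\begin{itemize}
\item the exact growth exponent for $d-3<s<d-2$, which we only locate in $(0,1/d]$,
\item an upper bound matching our lower bound $N^{1/(d-1)}$ in the Newtonian case $s=d-2$, $d\ge3$.
\end{itemize}
Our method gives nothing for the planar conjecture, where $s=0>d-3$.

Section \ref{sec:prel} contains the definitions and the statements of the results. Upper estimates of
the area are proved in Section \ref{sec:up}, and lower estimates in Section \ref{sec:low}.

We denote by $\Hd$ the $(d-1)$-dimensional Hausdorff measure, by $\omega_d$ the area of the unit sphere
in $\R^d$, by $|E|$ the Lebesgue measure of $E$, and by $\Per(E)$ its distributional perimeter. The
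relation $X\lesssim Y$ means $X\le CY$, and $X\simeq Y$ means $X\lesssim Y\lesssim X$. Constants may
depend on $d$ and $s$, but never on the number or the position of the charges.

\section{Preliminaries and statement of results} \label{sec:prel}

Let $d\ge2$ and $s\ge0$. For a probability measure $\mu$ on $\R^d$, compactly supported if $s=0$, set
$$
u_\mu(x)=\int|x-y|^{-s}\,d\mu(y),\qquad
\rho_\mu(x)=
\begin{cases}
u_\mu(x)^{-1/s}, & s>0,\\
\exp\int\log|x-y|\,d\mu(y), & s=0.
\end{cases}
$$
Thus $\rho_\mu(x)$ is a mean distance from $x$ to $\mu$. For $r>0$ let $L_r(\mu)=\{\rho_\mu=r\}$.
If $\mu$ is finitely supported, then $\rho_\mu$ is real analytic off $\supp\mu$, and $L_r(\mu)$ is a
compact analytic set disjoint from $\supp\mu$. In particular, $L_r(\mu)$ is countably
$(d-1)$-rectifiable and has finite area, see \cite[3.4.8]{Fe}.

The quantity to be studied is
$$
A_s(N)=\sup\Big\{\Hd\big(L_1(\mu)\big):\ \mu=\frac1N\sum_{j=1}^N\delta_{x_j},\quad
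x_1,\ldots,x_N\in\R^d\Big\}.
$$
For $s=0$ this is the maximal area of \eqref{lemn}. The points may coincide, so $A_s(N)\ge\omega_d$.
By dilation, for $s>0$, $t>0$ and every $\mu$ admitted in this supremum,
\begin{equation} \label{scale}
A_s(N)\ge t^{(d-1)/s}\,\Hd\big(\{u_\mu=t\}\big).
\end{equation}

\subsection{Lemniscates and Riesz potentials with $s\le d-3$}
Our main result allows arbitrary positive weights.

\begin{thm} \label{thm:main}
Let $d\ge3$ and $0\le s\le d-3$. Let $\mu$ be a finitely supported probability measure which is not a
point mass. Then the function $r\mapsto r^{1-d}\,\Hd(L_r(\mu))$ is strictly increasing on $(0,\infty)$
and tends to $\omega_d$ as $r\to\infty$. In particular,
$$
A_s(N)=\omega_d,\qquad N\ge1,
$$
and the supremum is attained only when $x_1=\ldots=x_N$.
\end{thm}

So every lemniscate in $\R^3$ has area at most $4\pi$. Since the bound does not depend on the number
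of atoms, it passes to general measures.

\begin{cor} \label{cor:HLS}
Let $d\ge2$ and $0<s<d$. There exists $C<\infty$ such that
\begin{equation} \label{per}
\Per\big(\{u_\mu>t\}\big)\le C\,t^{-(d-1)/s}
\end{equation}
for all probability measures $\mu$ and all $t>0$ if and only if $s\le d-3$. In that case the best
constant is $C=\omega_d$.
\end{cor}

By the isoperimetric inequality, \eqref{per} implies the classical weak type estimate
$|\{u_\mu>t\}|\lesssim t^{-d/s}$. The latter holds for all $0<s<d$, so the threshold $d-3$ is not
visible on the level of volumes.

\subsection{Riesz potentials with $s>d-2$}
Here the maximal area is unbounded and its order can be found exactly. The plane is included.

\begin{thm} \label{thm:order}
Let $d\ge2$ and $s>d-2$. Then, uniformly in $N\ge2$,
$$
A_s(N)\simeq
\begin{cases}
N^{1/d}, & s<d,\\
N^{1/d}(\log N)^{1-1/d}, & s=d,\\
N^{1-(d-1)/s}, & s>d.
\end{cases}
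$$
\end{thm}

\subsection{Riesz potentials with $d-3<s\le d-2$}
The last result shows that the range of $s$ in Theorem \ref{thm:main} cannot be enlarged.

\begin{thm} \label{thm:gap}
Let $d\ge3$.
\begin{itemize}
\item[(a)] If $d-3<s<d-2$, then there is $\gamma=\gamma(d,s)>0$ such that
$$
N^{\gamma}\lesssim A_s(N)\lesssim N^{1/d},\qquad N\ge1.
$$
\item[(b)] If $s=d-2$, then $A_s(N)\gtrsim N^{1/(d-1)}$, $N\ge1$.
\end{itemize}
\end{thm}

Thus the growth at the Newtonian exponent is strictly faster than at the nearby exponents on either
side. The planar lemniscate problem sits exactly at this singular exponent.

\section{Upper estimates of the area} \label{sec:up}

In this section we prove Theorem \ref{thm:main}, the positive part of Corollary \ref{cor:HLS}, and the
upper bounds in Theorems \ref{thm:order} and \ref{thm:gap}. The subscript $\mu$ is dropped when the
measure is fixed.

\subsection{The sharp estimate for $s\le d-3$}
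Let $0\le s\le d-3$ and let $\mu$ be finitely supported. Put $p=-u/s$ if $s>0$, and $p=\log\rho$ if
$s=0$. For $x\notin\supp\mu$, let $E_x$ and $\Var_x$ denote the mean and the variance, in the variable
$y$, with respect to the probability measure $\rho(x)^s|x-y|^{-s}\,d\mu(y)$. Write
$$
z=\frac{x-y}{|x-y|^2}.
$$
Differentiation gives
\begin{equation} \label{der}
\nabla p=\rho^{-s-1}\nabla\rho=\rho^{-s}E_xz,\qquad
\nabla^2p=\rho^{-s}E_x\big[|z|^2I-(s+2)\,z\otimes z\big].
\end{equation}
Hence, for every vector $v$ with $|v|\le1$,
\begin{equation} \label{key}
\begin{split}
\Delta p-\nabla^2p(v,v) & =\rho^{-s}E_x\big[(d-s-2-|v|^2)|z|^2+(s+2)(v\cdot z)^2\big]\\
& \ge(d-1)\,\rho^{-s}E_x(v\cdot z)^2.
\end{split}
\end{equation}
Here we used $d-s-2-|v|^2\ge d-s-3\ge0$ and $|z|\ge|v\cdot z|$. We draw two consequences of
\eqref{key}.

\begin{lem} \label{lem:crit}
The set of critical points of $p$ has zero $\Hd$ measure.
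\end{lem}

\begin{proof}
Suppose first that $\supp\mu$ lies in a hyperplane $\Pi$. The component of $\nabla p$ normal to $\Pi$
vanishes only on $\Pi$. On the connected set $\Pi\setminus\supp\mu$ the function $|\nabla p|^2$ is
analytic and unbounded, so its zero set is $\Hd$-null.

Otherwise the right-hand side of \eqref{key} is positive for every unit vector $v$. The left-hand side
is the trace of $\nabla^2p$ on $v^\perp$. So the kernel of $\nabla^2p$ contains no hyperplane, and
$\nabla^2p$ has rank at least $2$ everywhere. By the implicit function theorem, the critical set is
locally contained in a manifold of dimension $d-2$.
\end{proof}

\begin{lem} \label{lem:div}
For $\eps>0$ let $W=(|\nabla p|^2+\eps^2)^{1/2}$ and $\nu=\nabla p/W$. Then, off $\supp\mu$,
$$
\frac{\dive(\rho^{1-d}\nu)}{d-1}\ge\frac{\rho^{1-d-s}}{W}\Var_x(\nu\cdot z)
-\rho^{-d}|\nabla\rho|\,|\nu|\big(1-|\nu|^2\big).
$$
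\end{lem}

\begin{proof}
We have $W\dive\nu=\Delta p-\nabla^2p(\nu,\nu)$ and $|\nu|<1$. By \eqref{der},
$$
E_x(\nu\cdot z)^2=\Var_x(\nu\cdot z)+|\nu|^2\frac{|\nabla\rho|^2}{\rho^2},\qquad
\frac{\rho^{-s-1}|\nabla\rho|}{W}=|\nu|.
$$
So \eqref{key} yields
$$
\frac{\dive\nu}{d-1}\ge\frac{\rho^{-s}}{W}\Var_x(\nu\cdot z)+|\nu|^3\frac{|\nabla\rho|}{\rho}.
$$
It remains to use $\nu\cdot\nabla(\rho^{1-d})=-(d-1)\rho^{-d}|\nu||\nabla\rho|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $a(r)=r^{1-d}\,\Hd(L_r)$ and fix $0<r<R$. The open set $G=\{r<\rho<R\}$ has compact closure disjoint
from $\supp\mu$. Its boundary lies in $L_r\cup L_R$, so $G$ has finite perimeter. By Lemma
\ref{lem:crit}, $\Hd$-almost every point of $L_r\cup L_R$ is a regular point of $\rho$, with unit normal
$n=\nabla\rho/|\nabla\rho|$. The Gauss-Green theorem \cite[4.5.6, 4.5.11]{Fe} therefore gives
$$
R^{1-d}\int_{L_R}|\nu|\,d\Hd-r^{1-d}\int_{L_r}|\nu|\,d\Hd=\int_G\dive(\rho^{1-d}\nu)\,dx.
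$$
Let $\eps\to0$. Then $\nu\to n$ at all regular points, so the left-hand side tends to $a(R)-a(r)$. The
last term in Lemma \ref{lem:div} tends to $0$ pointwise and boundedly on $G$. Applying Fatou's lemma to
the other term, we get
\begin{equation} \label{mono}
a(R)-a(r)\ge(d-1)\int_G\frac{\rho^{2-d}}{|\nabla\rho|}\Var_x(n\cdot z)\,dx.
\end{equation}

Next write $x=|x|\theta$ and let $|x|\to\infty$. Then $\rho=|x|+O(1)$ and
$\nabla\rho=\theta+O(|x|^{-1})$. Hence for large $R$ the surface $R^{-1}L_R$ is a radial graph converging
to the unit sphere in $C^1$. It follows that $a(R)\to\omega_d$.

Finally, let $y\ne y'$ be two atoms of $\mu$, and let $z,z'$ be the corresponding vectors. From
$$
z=\frac{\theta}{|x|}+\frac{2(\theta\cdot y)\theta-y}{|x|^2}+O(|x|^{-3})
$$
we obtain
$$
\nabla\rho\cdot(z-z')=|x|^{-2}\,\theta\cdot(y-y')+O(|x|^{-3}).
$$
So this analytic function does not vanish identically on the connected set $\R^d\setminus\supp\mu$.
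Consequently $\Var_x(n\cdot z)>0$ for almost every $x$. Since $G$ is nonempty, \eqref{mono} shows that
$a(R)>a(r)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:HLS}, sufficiency]
Let $0<s\le d-3$. Choose finitely supported probability measures $\mu_k$ converging weakly to $\mu$.
For each ball $B$, the map $y\mapsto|\cdot-y|^{-s}$ is bounded and continuous from $\R^d$ to $L^1(B)$.
Therefore $u_{\mu_k}\to u_\mu$ in $L^1_{\rm loc}$. For all but countably many $t$ the set $\{u_\mu=t\}$
is null, and then the indicators of $\{u_{\mu_k}>t\}$ converge in $L^1_{\rm loc}$ to that of
$\{u_\mu>t\}$. Theorem \ref{thm:main} and lower semicontinuity of perimeter give \eqref{per} with
$C=\omega_d$ for these $t$. The remaining $t$ are handled by approximation from above and lower
semicontinuity again. A point mass gives equality.
\end{proof}

\subsection{Estimates for $s\ne d-2$}
Now let $s>0$, $s\ne d-2$, and
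$$
u(x)=\frac1N\sum_{j=1}^N|x-x_j|^{-s},\qquad \delta(x)=\min_j|x-x_j|.
$$
The Laplacian of $u$ controls its higher derivatives. This prevents the level sets from oscillating
below the scale $\delta$.

\begin{lem} \label{lem:loc}
There is $c=c(d,s)\in(0,1/2]$ such that
$$
\Hd\big(\{u=1\}\cap B(\xi,c\,\delta(\xi))\big)\lesssim\delta(\xi)^{d-1},\qquad
\xi\notin\{x_1,\ldots,x_N\}.
$$
\end{lem}

\begin{proof}
Let $w=N^{-1}\sum_j|\xi-x_j|^{-s-2}$. Then $\Delta u(\xi)=s(s+2-d)w$, while
$|\nabla^3u|\lesssim w/\delta(\xi)$ on $B(\xi,\delta(\xi)/2)$.

Every symmetric matrix has constant diagonal in some orthonormal basis. Indeed, its traceless part
vanishes, as a quadratic form, on some unit vector, and one continues in the orthogonal complement.
In such a basis for $\nabla^2u(\xi)$ we have $|\partial_i^2u(\xi)|\simeq w$ for all $i$. So, for small
$c$, none of the $\partial_i^2u$ vanishes in $B(\xi,c\,\delta(\xi))$.

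It follows that a line parallel to a coordinate axis meets the set in question in at most two points.
The area of a rectifiable set is at most the sum of the areas of its $d$ coordinate projections,
counted with multiplicity \cite[3.2.27]{Fe}. This gives the asserted bound.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:order} and \ref{thm:gap} (a)]
By the Vitali covering lemma, there are disjoint balls $B_i=B(\xi_i,c\,\delta(\xi_i)/5)$ with
$u(\xi_i)=1$ whose fivefold dilates cover $\{u=1\}$. On $B_i$ we have $\delta\simeq\delta(\xi_i)$ and
$u\ge2^{-s}$. Put $E=\{u\ge2^{-s}\}$. By Lemma \ref{lem:loc}, for every $h>0$,
$$
\Hd(\{u=1\})\lesssim\sum_i\delta(\xi_i)^{d-1}\lesssim\int_E\frac{dx}{\delta(x)}
\lesssim Nh^{d-1}+\frac{|E|}{h}.
$$
The choice $h=(|E|/N)^{1/d}$ gives
\begin{equation} \label{vol}
\Hd(\{u=1\})\lesssim N^{1/d}|E|^{1-1/d}.
\end{equation}

The charges at distance more than $4$ from $x$ contribute at most $4^{-s}$ to $u(x)$. So on $E$ the
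remaining ones contribute at least $2^{-s}-4^{-s}$. Chebyshev's inequality, applied on
$\{\delta\ge h\}$, shows that
$$
|E|\lesssim Nh^d+\int_{h\le|y|\le4}|y|^{-s}\,dy,\qquad 0\le h\le1.
$$
Take $h=0$ if $s<d$, and $h=N^{-1/s}$ otherwise. Then $|E|$ is bounded by a constant multiple of $1$,
$1+\log N$ or $N^{1-d/s}$, according as $s<d$, $s=d$ or $s>d$. Inserting this in \eqref{vol} finishes
the proof.
\end{proof}

\section{Lower estimates of the area} \label{sec:low}

Since $A_s(N)\ge\omega_d$, only large $N$ need to be considered. We keep the meaning of $u$ and $\delta$
from the previous subsection, now for any $s>0$. Area will be produced by the following observation.

\begin{lem} \label{lem:cross}
Let $t,h>0$. Suppose that each of $M$ pairwise disjoint balls contains two balls $B(a,h)$ and $B(b,h)$
such that
$$
u(a+v)>t>u(b+v)
$$
for all $v$ in a subset of $B(0,h)$ of at least half its measure. Then $\Hd(\{u=t\})\gtrsim Mh^{d-1}$.
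\end{lem}

\begin{proof}
The function $u$ is continuous with values in $(0,\infty]$. So for each such $v$ the segment from $a+v$
to $b+v$ meets $\{u=t\}$. By Fubini's theorem, the orthogonal projection of these segments onto
$(a-b)^\perp$ has area $\gtrsim h^{d-1}$. Projections do not increase area, and we sum over the $M$ balls.
\end{proof}

\subsection{Estimates for $s>d-2$}
We arrange the charges so that, in a large region, $u$ is constant up to an error of the size of the
contribution of one neighboring charge.

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:order}]
There are two cases.

\noindent\textbf{Case 1: $\boldsymbol{s\ge d}$.}
Let $x_1,\ldots,x_N$ be $N$ points of $\mathbb{Z}^d$ nearest to the origin, and let
$m=\max_j|x_j|\simeq N^{1/d}$. Comparing sums with integrals, we get
$$
Nu(x)=\delta(x)^{-s}+\lambda+O(1),\qquad |x|\le m/2,
$$
where $\lambda=\omega_d\log m$ if $s=d$, and $\lambda=0$ if $s>d$. Let $t=(\lambda+K)/N$ with a large
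constant $K$. In $B(0,m/2)$ we have $u<t$ where $\delta\ge1/4$, and $u>t$ where $\delta\le h$, with
$h>0$ a small constant. Lemma \ref{lem:cross} applies with $M\simeq N$. By \eqref{scale},
$$
A_s(N)\gtrsim N\Big(\frac{\lambda+1}{N}\Big)^{(d-1)/s},
$$
which is the required bound.

\noindent\textbf{Case 2: $\boldsymbol{d-2<s<d}$.}
Let $\sigma$ be the probability measure on the unit ball with density proportional to
$(1-|y|^2)^{(s-d)/2}$. By the classical formula of M.~Riesz, $u_\sigma$ equals a constant $V$ on this
ball, see \cite[Chapter II]{La}. We discretize $\sigma$ along a Peano curve. By \cite{Mi}, there is a
surjection $P\colon[0,1]\to[-1,1]^d$ which is H\"older continuous of order $1/d$ and carries Lebesgue
measure to normalized Lebesgue measure.

Pull the density of $\sigma$ back by $P$, and cut $[0,1]$ into intervals $I_1,\ldots,I_N$ of equal mass.
This gives $\sigma=\sum_j\sigma_j$, where $\sigma_j$ has mass $1/N$ and is carried by $P(I_j)$. Let $h_j$
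be the diameter of $P(I_j)$ and put $\ell=N^{-1/d}$. Then $\sum_jh_j^d\lesssim1$, so by H\"older's
inequality
\begin{equation} \label{diam}
\frac1N\sum_jh_j^2\lesssim\ell^2.
\end{equation}

Call $j$ \emph{inner} if $P(I_j)$ meets $B(0,3/4)$. For such $j$, a subinterval of $I_j$ of length
$\gtrsim|I_j|$ is mapped into the unit ball, where the density is bounded below. Hence
$|I_j|\lesssim1/N$, and $h_j\le C_0\ell$ for some constant $C_0$. Let $x_j$ be the barycenter of
$\sigma_j$ if $h_j\le1/8$. For the $O(1)$ remaining indices, none of which is inner, let $x_j$ be any
point of $P(I_j)$.

Fix $|x|\le1/2$ and compare $N^{-1}|x-x_j|^{-s}$ with $\int|x-y|^{-s}\,d\sigma_j(y)$. When $x_j$ is the
barycenter, the linear term of Taylor's formula integrates to zero. We distinguish three groups of
indices.
\begin{itemize}
\item The indices which are not inner satisfy $|x_j|\ge5/8$. By \eqref{diam} their total error is
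$O(\ell^2+1/N)=O(\ell^{d-s})$.
\item The inner indices with $|x-x_j|>2C_0\ell$ have total error at most a constant times
$$
\ell^2\int_{|y-x|>C_0\ell}|x-y|^{-s-2}\,d\sigma(y)\lesssim\ell^{d-s}.
$$
\item The set $J(x)$ of the other inner indices has bounded cardinality, because the corresponding
$\sigma_j$ live in $\overline{B}(x,3C_0\ell)$. Their total potential at $x$ is $O(\ell^{d-s})$.
\end{itemize}
Altogether,
\begin{equation} \label{bulk}
u(x)=V+\ell^d\sum_{j\in J(x)}|x-x_j|^{-s}+O(\ell^{d-s}),\qquad |x|\le1/2.
\end{equation}

Every ball of radius $2C_0\ell$ centered in $B(0,1/4)$ contains a charge. The concentric ball of twice
the radius contains only $O(1)$ charges, so the former ball also contains a point where
$\delta\ge2c\ell$, with a constant $c>0$. Let $t=V+K\ell^{d-s}$ with $K$ large. By \eqref{bulk}, in
$B(0,1/2)$ we have $u<t$ where $\delta\ge c\ell$, and $u>t$ where $\delta\le c'\ell$, with $0<c'<c$ small.
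Lemma \ref{lem:cross}, with $M\simeq\ell^{-d}$ and $h=c'\ell$, and \eqref{scale} now give
$A_s(N)\gtrsim\ell^{-1}=N^{1/d}$.
\end{proof}

\subsection{The estimate for $s=d-2$}
A spherical $m$-design is a finite subset of the unit sphere over which every polynomial of degree at
most $m$ has the same average as over the sphere. Bondarenko, Radchenko and Viazovska \cite{BRV} proved
that in $\R^d$ such designs with exactly $N$ points exist for every $N\ge C_d\,m^{d-1}$.

\begin{proof}[Proof of Theorem \ref{thm:gap} (b)]
Choose an integer $k\simeq N^{1/(d-1)}$ for which there is a $12k$-design $y_1,\ldots,y_N$. Write points
of $\R^d$ as $x=(\zeta,x')\in\mathbb{C}\times\R^{d-2}$, and set
$$
Y(x)=\operatorname{Re}\zeta^k,\qquad \eta=8^{-k},\qquad x_j=\big(1+\eta Y(y_j)\big)y_j.
$$
For $|x|\le1/2$, $|y|=1$ and $|\lambda-1|\le1/8$ we have the Gegenbauer expansion
$$
|x-\lambda y|^{2-d}=\sum_{n\ge0}\lambda^{2-d-n}Z_n(x,y),\qquad
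|Z_n(x,y)|\le\binom{n+d-3}{n}2^{-n}.
$$
Here $Z_0=1$ and $Z_n(x,\cdot)$ is a spherical harmonic of degree $n$. The spherical average of
$Z_k(x,\cdot)Y$ equals $\frac{d-2}{2k+d-2}Y(x)$. Taylor's formula in $\lambda$ gives
$$
u(x)=\frac1N\sum_{j=1}^N\sum_{n\ge0}\big[1-(n+d-2)\eta Y(y_j)\big]Z_n(x,y_j)+O(\eta^2).
$$
The design integrates the terms with $n\le11k$ exactly. The other terms add up to
$O((2/3)^{11k})=O(64^{-k})$. Hence
$$
u(x)=1-c_k8^{-k}\,Y(x)+O(64^{-k}),\qquad c_k=\frac{(k+d-2)(d-2)}{2k+d-2}\ge\frac12.
$$

Let $|t-1|\le64^{-k}$, $1/4\le r\le1/3$ and $|x'|\le1/3$. On the circle $\{(\zeta,x'):|\zeta|=r\}$ the
function $c_k8^{-k}Y$ oscillates with amplitude at least $32^{-k}/2$. So, for large $k$, $u-t$ has at
least $2k$ zeros on this circle. The area formula for the $1$-Lipschitz map
$(\zeta,x')\mapsto(|\zeta|,x')$ yields $\Hd(\{u=t\})\gtrsim k$. Now apply \eqref{scale}.
\end{proof}

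\subsection{The estimate for $d-3<s<d-2$}
We construct a positive measure whose potential has a ridge along a fractal hypersurface, and then
sample from it. Put $\alpha=d-s\in(2,3)$ and fix $\beta$ with
$$
\alpha-1<\beta<2.
$$
This choice is possible precisely because $s>d-3$.

If $f$ is measurable, $|f(y)|\lesssim1+|y|^2$, and $f$ is $C^3$ near $x$, define
$$
\LL f(x)=\int_{\R^d}\big[f(x+y)-T_xf(y)\big]\,|y|^{-d-\alpha}\,dy,
$$
where $T_xf$ is the Taylor polynomial of degree $2$ at $x$. The integral converges absolutely. Since
$\cos\tau-1+\tau^2/2\ge0$, on test functions $\LL$ is a positive multiple of $(-\Delta)^{\alpha/2}$.
Thus there is $c_0>0$ such that
\begin{equation} \label{inv}
f=c_0\,|\cdot|^{-s}*\LL f,\qquad f\in C_c^\infty(\R^d).
\end{equation}
If $f$ is supported in $B(\xi,\ell)$ and $|\nabla^jf|\le M\ell^{-j}$ for $0\le j\le3$, then the definition
gives
\begin{equation} \label{bump}
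|\LL f(x)|\lesssim M\ell^d(\ell+|x-\xi|)^{-d-\alpha}.
\end{equation}
We start with a flat ridge.

\begin{lem} \label{lem:flat}
There is $b>0$ such that $\LL f(x)=-b$ whenever $f=\dist(\cdot,\Pi)^\beta$ for a hyperplane $\Pi$ and
$\dist(x,\Pi)=1$.
\end{lem}

\begin{proof}
Integrate out the variables parallel to $\Pi$, and then integrate by parts twice. The boundary terms
vanish since $2<\alpha<3$ and $1<\beta<2$. We find that $\LL f(x)$ is a positive multiple of
$$
\int_{\R}\frac{|\tau|^{\beta-2}-1}{|\tau-1|^{\alpha-1}}\,d\tau
=\int_{-1}^1\frac{(|\tau|^{\beta-2}-1)(1-|\tau|^{\alpha-1-\beta})}{|\tau-1|^{\alpha-1}}\,d\tau.
$$
The equality comes from the substitution $\tau\mapsto1/\tau$ on $\{|\tau|>1\}$. The last integrand is
negative.
\end{proof}

Next we bend the hyperplane. For a small $\theta>0$, consider the Koch curve generated by four segments
of length $\lambda=1/(2+2\cos\theta)$ with directions $0,\theta,-\theta,0$. Let
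$\phi\colon[0,1]\to\R^2$ be its standard parametrization, with $\phi(0)=0$. Extend it to $\R$ by
$\phi(4\tau)=\phi(\tau)/\lambda$ and $\phi(-\tau)=-\phi(\tau)$. Define $q<1$ by $\lambda=4^{-q}$.

On a $4$-adic interval of length $4^{-k}$, the map $\phi$ is within $O(\theta\lambda^k)$ of the linear
parametrization of a chord of length $\lambda^k$. The directions of consecutive chords differ by at most
$2\theta$. Hence $|\phi(\tau)-\phi(\tau')|=\lambda^k(4^k|\tau-\tau'|+O(\theta))$ when
$4^{-k-1}<|\tau-\tau'|\le4^{-k}$. It follows that
\begin{equation} \label{koch}
|\phi(\tau)-\phi(\tau')|=\big(1+O(\theta)\big)|\tau-\tau'|^q,\qquad \tau,\tau'\in\R.
\end{equation}
Let $\Gamma=\phi(\R)\times\R^{d-2}$, $d_\Gamma=\dist(\cdot,\Gamma)$, and $\kappa=d-2+1/q>d-1$. By
\eqref{koch}, for $\xi\in\Gamma$ and $0<\ell\le R$, any maximal $\ell$-separated subset $S$ of
$\Gamma\cap B(\xi,R)$ satisfies
\begin{equation} \label{count}
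\#S\simeq(R/\ell)^\kappa.
\end{equation}

Let $\{\varphi_Q\}$ be a Whitney partition of unity on $\R^d\setminus\Gamma$, see \cite[Chapter VI]{St}.
Let $\psi_Q$ be a radial mollifier whose radius is a small fixed multiple of the side length $\ell(Q)$.
We regularize the distance by setting
$$
D=\sum_Q\varphi_Q\cdot(d_\Gamma*\psi_Q),
$$
with $D=0$ on $\Gamma$. Then, with constants independent of $\theta$,
\begin{equation} \label{reg}
\tfrac12d_\Gamma\le D\le\tfrac32d_\Gamma,\qquad |\nabla^jD|\lesssim d_\Gamma^{1-j},\quad j\le3.
\end{equation}
Radial mollifiers reproduce affine functions. So if $d_\Gamma$ is within $\eps$ of an affine function on
$B(x,d_\Gamma(x)/2)$, then $|D(x)-d_\Gamma(x)|\le2\eps$.

\begin{lem} \label{lem:snow}
If $\theta$ is small enough, then $\LL(D^\beta)\le-\frac b2\,d_\Gamma^{\beta-\alpha}$ on
$\R^d\setminus\Gamma$.
\end{lem}

\begin{proof}
Suppose that the inequality fails at points $\xi_n$ for a sequence $\theta_n\to0$. The inequality and the
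listed properties of $D$ are invariant under similarities. So is \eqref{koch}, after an affine change of
the parameter. We may therefore assume that $0\in\Gamma_n$ corresponds to the parameter $0$, and that
$d_{\Gamma_n}(\xi_n)=|\xi_n|=1$.

By \eqref{koch} and the Arzel\`a-Ascoli theorem, along a subsequence the parametrizations converge locally
uniformly to an isometric embedding of $\R$, and $\xi_n\to\xi$. Hence $d_{\Gamma_n}\to\dist(\cdot,\Pi)$
locally uniformly for some hyperplane $\Pi$, and $D_n\to\dist(\cdot,\Pi)$ pointwise. By \eqref{reg} the
latter convergence holds in $C^2$ near $\xi$. Again by \eqref{reg}, the integrands defining
$\LL(D_n^\beta)(\xi_n)$ are bounded by $C\min(|y|^3,|y|^2)|y|^{-d-\alpha}$. Dominated convergence and
Lemma \ref{lem:flat} give $\LL(D_n^\beta)(\xi_n)\to-b$, a contradiction.
\end{proof}

From now on $\theta$ is fixed, and so small that Lemma \ref{lem:snow} holds and
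$\kappa<d+\beta-\alpha$.

\begin{lem} \label{lem:ridge}
There exist a probability measure $\sigma$ and constants $V,v_0>0$ and $0<r_0<1$ such that
$u_\sigma=V-v_0D^\beta$ almost everywhere on $B(0,r_0)$.
\end{lem}

\begin{proof}
Take $\chi\in C_c^\infty(B(0,1))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1/2)$. Let $F=\chi D^\beta$. We
claim that
\begin{equation} \label{comm}
\LL F(x)=\chi(x)\,\LL(D^\beta)(x)+O\big((1+|x|)^{-d-\alpha}\big),\qquad x\notin\Gamma.
\end{equation}
For $|x|\ge2$ this is immediate. For $|x|<2$ put $h=d_\Gamma(x)<2$ and $f=(\chi-\chi(x))D^\beta$. On
$B(x,h/2)$ we have $|\nabla^3f|\lesssim h^{\beta-2}$. For $|y|\ge h/2$ we have
$$
|f(x+y)|\lesssim\min(|y|,1)|y|^\beta,\qquad |T_xf(y)|\lesssim h^{\beta-1}|y|^2.
$$
Since $\alpha-1<\beta<\alpha$, these bounds give $|\LL f(x)|\lesssim h^{\beta+1-\alpha}+1\lesssim1$. This
proves \eqref{comm}.

Next we extend \eqref{inv} to $F$. By \eqref{bump},
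$\|\LL(\varphi_QF)\|_1\lesssim\ell(Q)^{d+\beta-\alpha}$. By \eqref{count}, only $O(2^{j\kappa})$ cubes of
side length $2^{-j}$ contribute, and the side lengths of the contributing cubes are bounded. So
$\sum_Q\LL(\varphi_QF)$ converges in $L^1$. At each $x\notin\Gamma$ its sum is $\LL F(x)$, because all but
finitely many of the nonnegative functions $\varphi_QF$ vanish near $x$. Thus $\LL F\in L^1$, and summing
\eqref{inv} over $Q$ gives $F=c_0|\cdot|^{-s}*\LL F$ almost everywhere.

We also use the classical identity (see \cite{Li})
$$
H(x):=(1+|x|^2)^{-s/2}=c_1\int_{\R^d}|x-y|^{-s}(1+|y|^2)^{-(d+\alpha)/2}\,dy,\qquad c_1>0.
$$
For $0<r<1/2$ let $g_r(x)=\chi(x/r)(1-H(x))$. By \eqref{bump},
$$
|\LL g_r(x)|\lesssim r^{d+2}(r+|x|)^{-d-\alpha}.
$$
For $\eps>0$, the function $H+g_r-\eps F$ is almost everywhere the potential of the integrable density
$$
m=c_1(1+|x|^2)^{-(d+\alpha)/2}-c_0\eps\,\LL F+c_0\,\LL g_r.
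$$
By \eqref{comm} and Lemma \ref{lem:snow}, we can fix $\eps$ so small that the sum of the first two terms is
$$
\gtrsim(1+|x|)^{-d-\alpha}+\chi\,d_\Gamma^{\beta-\alpha}.
$$
On $B(0,1/2)$ we have $|\LL g_r|\lesssim r^{2-\beta}d_\Gamma^{\beta-\alpha}$, because $d_\Gamma(x)\le|x|$.
Elsewhere $|\LL g_r|\lesssim r^{d+2}(1+|x|)^{-d-\alpha}$. So $m>0$ almost everywhere if $r$ is small.
Finally, $H+g_r-\eps F=1-\eps D^\beta$ on $B(0,r/2)$, and we take $d\sigma=m\,dx/\|m\|_1$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:gap} (a)]
Fix $1<p\le2$ with $sp<d$. Let $x_1,\ldots,x_N$ be independent random points with the distribution
$\sigma$ from Lemma \ref{lem:ridge}. The von Bahr-Esseen inequality \cite{BE} states that
$\mathbb{E}|\sum_jX_j|^p\le2\sum_j\mathbb{E}|X_j|^p$ for independent centered variables. It yields
$$
\mathbb{E}\int_{B(0,1)}|u-u_\sigma|^p\,dx\lesssim N^{1-p}\sup_y\int_{B(0,1)}|x-y|^{-sp}\,dx
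\lesssim N^{1-p}.
$$
So we can fix the points in such a way that
\begin{equation} \label{samp}
\|u-u_\sigma\|_{L^1(B(0,1))}\lesssim N^{1/p-1}.
\end{equation}
Define $\ell$ by $\ell^{d+\beta}=KN^{1/p-1}$, where $K$ is a large constant.

By \eqref{count} and $\kappa<d$, there is a constant $C_1$ such that the $\ell$-neighborhood of $\Gamma$
covers no ball $B(a,C_1\ell)$ with $a\in\Gamma$. Thus each such ball contains a point $a'$ with
$d_\Gamma(a')\ge\ell$. By \eqref{reg}, $D\le3\ell/16$ on $B(a,\ell/8)$, and $D\ge7\ell/16$ on
$B(a',\ell/8)$. Let $t=V-v_0(\tau\ell)^\beta$ with any $\tau\in[1/4,3/8]$. Then, almost everywhere,
$$
u_\sigma\ge t+c\ell^\beta\quad\text{on }B(a,\ell/8),\qquad
u_\sigma\le t-c\ell^\beta\quad\text{on }B(a',\ell/8),
$$
provided that these balls lie in $B(0,r_0)$. Here $c>0$ does not depend on $K$.

By \eqref{samp}, the subset of $B(0,1)$ where $|u-u_\sigma|\ge c\ell^\beta$ has measure $O(\ell^d/K)$. For
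large $K$ this is less than $|B(0,\ell/8)|/4$. By \eqref{count}, the ball $B(0,r_0)$ contains
$M\gtrsim\ell^{-\kappa}$ disjoint balls of radius $(C_1+1)\ell$ centered on $\Gamma$. Lemma
\ref{lem:cross} and \eqref{scale} now give
$$
A_s(N)\gtrsim\ell^{d-1-\kappa}\simeq N^\gamma,\qquad
\gamma=\frac{(\kappa-d+1)(1-1/p)}{d+\beta}>0. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:HLS}, necessity]
Let $0<s<d$ and $s>d-3$. In each construction of this section the admissible levels $t$ fill a
nondegenerate interval. By Sard's theorem we may take $t$ to be a regular value of $u$, and then
$\Per(\{u>t\})=\Hd(\{u=t\})$. The estimates above show that $t^{(d-1)/s}\Per(\{u>t\})\to\infty$ as
$N\to\infty$. So \eqref{per} fails for every $C$.
\end{proof}

\end{document}
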